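\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}

\title{Lower Bounds for Reordering Buffers\\ on Weighted Stars and in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online reordering buffer management with a buffer of size $k$. On the uniform metric, the competitive ratio is known to be about $\sqrt{\log k}$ for deterministic algorithms and $\Theta(\log\log k)$ for randomized ones. We show that neither guarantee extends to general metrics. For non-uniform costs (weighted stars), we prove a deterministic lower bound of $\Omega(\log k/\log\log k)$. This matches the algorithm of Avigdor-Elgrabli and Rabani (SODA 2010) and settles the deterministic ratio of that problem. For the Euclidean plane, we prove a randomized lower bound of $\Omega(\sqrt{\log k/\log\log k})$, which holds even if the online buffer has size $k\log k$. This is exponentially larger than the best randomized lower bound previously known for any metric. Both proofs build on the blocks with geometric weights that Jiang, Panigrahi, and Sun (ICALP 2020) used for weighted paging with predictions.
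\end{abstract}

\section{Introduction}

Reordering buffer management is a basic model of scheduling with switching costs. In this problem, items arrive online at the points of a metric space, and a single server must visit each of them. The server may postpone items, but it has room to store only $k$ of them. The goal is to minimize the distance traveled. In the original version of the problem~\cite{RSW02}, the points are colors and every change of color has unit cost. In the version with \emph{non-uniform costs}~\cite{EW05}, each color has a weight, which is paid whenever the server switches to that color. The unit-cost version is well understood: its deterministic competitive ratio lies between $\Omega(\sqrt{\log k/\log\log k})$ and $O(\sqrt{\log k})$~\cite{ACER11}, and its randomized competitive ratio is $\Theta(\log\log k)$~\cite{ACER11,AR13}.

Much less is known in other metrics. For non-uniform costs, the best deterministic guarantee that holds for all weights is $O(\log k/\log\log k)$~\cite{AR10}. For general metrics, the best guarantees are logarithmic, even with randomization and even if the size and aspect ratio of the metric are polynomial in $k$~\cite{KR17}. Yet, to our knowledge, the lower bounds for unit costs have remained the strongest ones published for any metric. This leaves two questions. Do weights make the problem harder for deterministic algorithms? And can randomization give a doubly logarithmic ratio in general metrics, as it does for unit costs? We show that the answers are yes and no, respectively.

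Our starting point is a lower bound for a different problem. Jiang, Panigrahi, and Sun~\cite{JPS20} showed that knowing the next request time of every page does not help in weighted paging. Their adversary cannot request a page on its own, since this would contradict what it has announced about other pages. So it requests a whole \emph{block}, consisting of that page and all lighter ones. The weights grow geometrically, which makes the block about as cheap as its heaviest page. In other words, geometric weights let an adversary rebuild everything below a given level at almost no cost.

An adversary for reordering buffers has a similar difficulty. It cannot freely replace the items that the online algorithm has served, because those items may still occupy the offline buffer. Blocks remove this obstacle as well. On a weighted star, the levels of a block are colors. In the plane, they are sets of points at geometrically decreasing scales, and the offline server can serve many levels with one trip.

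\subsection{Overview of models and our results}

Items arrive one at a time. After each arrival, the server may make any number of moves between points of the metric space. An item is served as soon as the server is at its point, and is \emph{pending} until then. At most $k$ items may be pending when the algorithm asks for the next item. If it is then told that the input has ended, it must serve all remaining items.\footnote{Some papers count the newest item against the buffer, which changes $k$ by one. Some also require that an item is served only when the buffer is full. Any solution can be put in this form by postponing its moves, without changing the order of service. Neither convention affects our bounds.} An algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot\OPT+b$ on every input, where $\OPT$ is the optimal offline cost and $b$ may depend on $k$ and on the metric. Randomized algorithms face an oblivious adversary. Logarithms are to base 2, and $k$ is sufficiently large throughout.

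Our first result concerns non-uniform costs, where switching to color $a$ costs $w(a)$. Up to an additive constant in the total cost, this is the problem on the leaves of a star whose edges have lengths $w(a)/2$.

\begin{theorem}\label{thm:1-det}
For reordering buffer management with non-uniform costs, every deterministic algorithm has competitive ratio $\Omega(\log k/\log\log k)$.
\end{theorem}

Avigdor-Elgrabli and Rabani~\cite{AR10} gave a deterministic algorithm that is $O(\log k/\log\log k)$-competitive for every choice of weights. Hence the deterministic competitive ratio of the problem is $\Theta(\log k/\log\log k)$, which is asymptotically larger than for unit costs.

Our second result concerns randomized algorithms. The \emph{aspect ratio} of a finite metric is its largest distance divided by its smallest nonzero distance.

\begin{theorem}\label{thm:1-rand}
There is a set of at most $k$ points in the Euclidean plane, with aspect ratio at most $k$, on which every randomized algorithm has competitive ratio $\Omega(\sqrt{\log k/\log\log k})$. This holds even if the online algorithm has a buffer of size $k\lceil\log k\rceil$ while $\OPT$ has a buffer of size $k$.
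\end{theorem}

The previous lower bound was $\Omega(\log\log k)$~\cite{ACER11}. On metrics whose aspect ratio is polynomial in $k$, Kohler and R\"acke~\cite{KR17} achieve ratio $O(\log k)$ deterministically. So the randomized competitive ratio for this class of metrics is $(\log k)^{\Theta(1)}$, although we do not determine the exponent. The statement about larger buffers contrasts with the unit-cost problem, where a buffer four times larger than that of $\OPT$ already gives a constant ratio~\cite{EW05}.

\subsection{Related work}

R\"acke, Sohler, and Westermann~\cite{RSW02} introduced the problem and gave an $O(\log^2 k)$-competitive algorithm for unit costs. Englert and Westermann~\cite{EW05} obtained $O(\log k)$ for non-uniform costs, which Avigdor-Elgrabli and Rabani~\cite{AR10} improved to $O(\log k/\log\log k)$. Adamaszek, Czumaj, Englert, and R\"acke~\cite{ACER11} proved the lower bounds for unit costs quoted above. They also gave the $O(\sqrt{\log k})$-competitive algorithm, whose guarantee extends to the case where the ratio $\gamma$ between the largest and smallest weights is polynomial in $k$. Thus, Theorem~\ref{thm:1-det} requires a superpolynomial range of weights. With randomization, Avigdor-Elgrabli and Rabani~\cite{AR13} obtained $O(\log\log k)$ for unit costs, and Avigdor-Elgrabli, Im, Moseley, and Rabani~\cite{AIMR15} obtained $O((\log\log k\gamma)^2)$ for non-uniform costs.

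For general metrics on $n$ points, Englert, R\"acke, and Westermann~\cite{ERW10} gave a randomized $O(\log^2k\log n)$-competitive algorithm, and Englert and R\"acke~\cite{ER17} reduced the ratio to $O(\log k\log n)$. Kohler and R\"acke~\cite{KR17} gave a deterministic algorithm with ratio $O(\log\Delta+\min\{\log n,\log k\})$, where $\Delta$ is the aspect ratio. For $n$ evenly spaced points on a line, Gamzu and Segev~\cite{GS09} achieved $O(\log n)$. Bienkowski et al.~\cite{BBJ16} showed that on this line, shrinking the buffer by a constant factor can increase the offline cost by a factor of $\Omega(\min\{k,\log n\})$. That result gives no lower bound when the two buffers are equal.

\paragraph*{Remark}
Several ingredients of our proofs come from earlier work. The blocks with geometric weights, and their analysis through a family of fixed offline strategies, follow Jiang et al.~\cite{JPS20}. (Antoniadis et al.~\cite{ACEPS20} independently proved the randomized lower bound for weighted paging with predictions.) Averaging over offline strategies goes back to Manasse, McGeoch, and Sleator~\cite{MMS90}. Geometrically growing groups of items of one color are used in the constructions of Aboud~\cite{Aboud08} and Adamaszek et al.~\cite{ACER11}. Points placed along parallel lines at many scales were used by Alon and Azar~\cite{AA93} for online Steiner trees in the plane.

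\paragraph*{Roadmap}
Section~\ref{sec:star} treats non-uniform costs and proves Theorem~\ref{thm:1-det}. Section~\ref{sec:plane} treats the Euclidean plane and proves Theorem~\ref{thm:1-rand}. The two sections can be read independently.

\section{The Non-Uniform Cost Model}\label{sec:star}

We describe the ideas behind Theorem~\ref{thm:1-det} before giving the construction. Fix a deterministic algorithm $\ALG$ and a parameter $c$. Suppose that whenever $\ALG$ serves $x$ items of some color, the adversary sends it to another color and then releases $cx$ new items of the first one. This can be repeated about $\log k/\log c$ times before the groups get too large. An offline algorithm that waits for the last group pays for the color only once. Moreover, it stores only about $1+1/c$ times as many items as $\ALG$. To find this extra room, it should be enough to serve an $O(1/c)$ fraction of the groups on arrival. This suggests a ratio of $\min\{c,\log k/\log c\}$, which is what we want.

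For unit costs this plan must fail, since an $O(\sqrt{\log k})$-competitive algorithm exists. The trouble is that $\ALG$ can serve many colors at once. The offline buffer then has no room for a larger group of each of them.

We therefore give color $a_i$ weight $c^i$. If the heaviest color that $\ALG$ serves is $a_\ell$, the adversary answers with an \emph{$\ell$-block}: it enlarges the group of $a_\ell$ only, and restarts all lighter colors with small groups. The offline algorithm can clear all lighter colors for an $O(1/c)$ fraction of what $\ALG$ has just paid.

The groups now form a stack of height about $k$, with the heaviest color at the bottom. We cut the range of heights into $c/2$ bands. For each band, one offline strategy serves on arrival every group that meets the band. Since a group meets at most two bands, these strategies are cheap on average.

\subsection{Deterministic Lower Bound}

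Let $c$ be the largest even integer with $c^c\le k$, so that $c=\Theta(\log k/\log\log k)$. Let $N=2c^c$ and $u=\lfloor k/c^c\rfloor$. These choices give
\begin{equation}\label{eq:det-param}
Nu>k \qquad\text{and}\qquad uc^{c-1}\le k/c.
\end{equation}
Theorem~\ref{thm:1-det} is a consequence of the following statement.

\begin{theorem}\label{thm:det}
For colors $a_0,a_1,\ldots,a_N$ with weights $w(a_i)=c^i$, every deterministic algorithm has competitive ratio at least $c/9$.
\end{theorem}

All algorithms start at $a_0$. For $1\le i\le N$, the adversary maintains three quantities:
\begin{itemize}
\item The \emph{stage} $s_i\in\{0,1,\ldots,c\}$. Color $a_i$ is \emph{active} if $s_i\ge1$.
\item The \emph{size} $x_i$, which equals $uc^{s_i-1}$ if $a_i$ is active, and $0$ otherwise.
\item The \emph{height} $h_i=\sum_{j>i}x_j$.
\end{itemize}
For a large integer $T$, it generates the input by the following procedure:
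\begin{enumerate}
\item Set $s_i=0$ for all $i$, and set $\ell=N$.
\item Repeat $T$ times:
\begin{enumerate}
\item If $s_\ell<c$, increase $s_\ell$ by one. Otherwise, set $s_\ell=1$. Set $s_j=0$ for $1\le j<\ell$.\label{d:stage}
\item For $j=\ell-1,\ldots,1$ in this order, set $s_j=1$ if $h_j\le k$.\label{d:fill}
\item Release $k+1$ items of color $a_0$.\label{d:sep}
\item For $j=\ell,\ldots,1$ in this order, release $x_j$ items of color $a_j$.\label{d:release}
\item Set $\ell$ to the largest index of a color that $\ALG$ switched to during Steps~\ref{d:sep} and~\ref{d:release}, including its moves after the last item.\label{d:next}
\end{enumerate}
\end{enumerate}

One iteration is a \emph{block}, and it is an \emph{$\ell$-block} if it starts with the value $\ell$. The block is \emph{resetting} if Step~\ref{d:stage} changes $s_\ell$ from $c$ to $1$. The $x_j$ items of an active color released in Step~\ref{d:release} form a \emph{piece}. The piece is \emph{current} until the next $\ell$-block with $\ell\ge j$. During this time neither $x_j$ nor $h_j$ changes, and we call $(h_j,h_j+x_j]$ the \emph{interval} of the piece. We first check that the procedure is well defined.

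\begin{lemma}\label{lem:stack}
The following statements hold at the end of every block.
\begin{enumerate}
\item[(i)] For some $b\ge1$, the active colors are $a_b,\ldots,a_N$, and $h_b\le k<h_b+x_b\le k+k/c$.
\item[(ii)] The index $\ell'$ chosen in Step~\ref{d:next} exists and satisfies $\ell'\ge b$. For every $j>\ell'$, the entire current piece of $a_j$ is pending for $\ALG$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the blocks. At the start of an $\ell$-block, all colors heavier than $a_\ell$ are active, their current pieces are entirely pending, and $h_\ell\le k$. This is trivial for the first block, and follows from (i) and (ii) for later ones.

Step~\ref{d:stage} leaves $a_\ell$ active and does not change $h_\ell$. Step~\ref{d:fill} activates consecutive colors for as long as the total size is at most $k$. Since $Nu>k$, the total size ends up above $k$. Every size is at most $k/c$ by~\eqref{eq:det-param}, so (i) holds.

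The $k+1$ items of Step~\ref{d:sep} force $\ALG$ to be at $a_0$ at some time in the block before Step~\ref{d:release} begins. So it can serve an item of a new piece only by switching to its color during the block. The same is true of the older current pieces, because they were pending when the block began. The current pieces contain more than $k$ items in total, so $\ALG$ must switch to an active color. Thus $\ell'\ge b$, and the pieces of colors heavier than $a_{\ell'}$ are untouched.
\end{proof}

Next, we define the offline strategies. For $1\le q\le c/2$, let $I_q$ be the band $\big(2(q-1)k/c,\ 2qk/c\big]$. The strategy $\ALG_q$ handles an $\ell$-block with two rules:
\begin{enumerate}
\item Before the first item arrives, switch to $a_\ell$ if the block is resetting. Then, in any case, switch to $a_{\ell-1},\ldots,a_0$ in turn. (This rule is skipped in the first block.)
\item If the interval of a piece meets $I_q$, switch to its color just before the piece is released.
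\end{enumerate}
When the input ends, $\ALG_q$ visits every color once.

\begin{lemma}\label{lem:feasible}
Each $\ALG_q$ has at most $k$ pending items at all times.
\end{lemma}

\begin{proof}
The items of Step~\ref{d:sep} are served on arrival, so it suffices to consider Step~\ref{d:release}. By the first rule, no item of an inactive color is pending, and no item of $a_j$ is pending just before a piece of $a_j$ with stage 1 is released. Hence the number of pending items of an active color $a_j$ is at most
\[
u+uc+\cdots+uc^{s_j-1}\le\frac{c}{c-1}\,x_j .
\]
Now suppose that the interval $(h_j,h_j+x_j]$ meets $I_q$. Then no item of $a_j$ is pending during Step~\ref{d:release}. Indeed, for $j\ge\ell$, the second rule clears $a_j$ just before its current piece and serves that piece on arrival. For $j<\ell$, the first rule has cleared $a_j$, and the second rule serves the new piece on arrival.

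By Lemma~\ref{lem:stack}, the intervals of the active colors partition $(0,h_b+x_b]$, which contains $I_q$. The intervals that miss $I_q$ therefore have total length at most $k+k/c-2k/c=k(c-1)/c$. Multiplying by $c/(c-1)$ gives the claim.
\end{proof}

Let $W=\sum_{t=1}^T c^{\ell_t}$, where the $t$-th block is an $\ell_t$-block.

\begin{lemma}\label{lem:average}
The average cost of $\ALG_1,\ldots,\ALG_{c/2}$ is at most $9W/c+2c^N$.
\end{lemma}

\begin{proof}
There are three kinds of switches in an $\ell$-block.

First, a strategy switches at most twice to each color lighter than $a_\ell$. This costs at most $2\sum_{j<\ell}c^j\le4c^{\ell-1}$, which sums to $4W/c$ over all blocks.

Second, it switches to $a_\ell$ if the interval of the new piece of $a_\ell$ meets its band. This interval has length at most $k/c$, so it meets at most two of the $c/2$ bands. The average cost is at most $4c^{\ell-1}$, which again sums to $4W/c$.

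Third, it switches to $a_\ell$ if the block is resetting. Raising $s_\ell$ from $1$ to $c$ takes $c-1$ non-resetting $\ell$-blocks. So for each $\ell$, at most a $1/c$ fraction of the $\ell$-blocks are resetting, and these switches cost at most $W/c$ in total.

Finally, visiting every color at the end costs at most $2c^N$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:det}. For $t<T$, the algorithm $\ALG$ switches to $a_{\ell_{t+1}}$ during block $t$. Together with Lemmas~\ref{lem:feasible} and~\ref{lem:average}, this gives
\[
\cost(\ALG)\ge W-c^N \qquad\text{and}\qquad \OPT\le\frac{9W}{c}+2c^N .
\]
Since $W\ge T$ and $T$ is arbitrarily large, the competitive ratio of $\ALG$ is at least $c/9$.

\section{The Euclidean Model}\label{sec:plane}

An oblivious adversary does not know what the algorithm has served. In the randomized paging bound of~\cite{JPS20}, the adversary instead chooses the levels of its blocks at random, so that cost times frequency is about the same for all levels. We keep this balance, and use the geometry of the plane to let the offline server share its cost among levels.

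We use $K=R^2$ levels, for a parameter $R$. A \emph{piece} of level $j$ is now a set of items spread along vertical columns. Serving it on its own takes a trip of some length $\lambda_j$, which grows geometrically with $j$. If the server is already traveling next to these columns, then it can serve the piece with detours of total length about $\lambda_j/R$. No route can avoid paying for these detours.

The adversary releases the same piece $r$ times, where $r$ is uniform in $\{1,\ldots,R\}$. Each release is followed by a block made of all lower levels, during which the offline server passes every column of the piece. It makes the detours only after the last release. The online algorithm does not know which release is the last. It can make detours after most releases, or it can wait and then make a separate trip. Either way it pays about $\lambda_j$, which is $R$ times the offline price. With $R^2$ levels, the offline detours together cost as much as the travel between them, so the overall ratio is $\Omega(R)$.

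There is one more option to rule out: the algorithm might keep the last piece until it is in the area again. To prevent this, the adversary plays the same game in many other regions before it returns. The offline server leaves nothing behind in any of them, while the online buffer is too small to hold their last pieces.

\subsection{Randomized Lower Bound}

Let $\beta=\lceil\log k\rceil$. For an even integer $R$, set
\[
K=R^2,\qquad Q=16\beta R^3,\qquad N=Q^K,\qquad \delta_j=R^{-2j}.
\]
We choose the largest even $R$ such that $N^2R^{3K}\le k$. This condition implies $R^2\le\log k$, and in that range $\log(N^2R^{3K})=\Theta(R^2\log\log k)$. Hence $R=\Theta(\sqrt{\log k/\log\log k})$, and in particular $R\ge4$. It therefore suffices to prove the following.

\begin{theorem}\label{thm:rand}
There is a set $M$ of at most $k$ points in the plane, with aspect ratio at most $k$, on which every randomized algorithm with a buffer of size $\beta k$ has competitive ratio at least $R/160$ against the optimum with a buffer of size $k$.
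\end{theorem}

\paragraph*{The points}
For a string $\alpha\in\{0,\ldots,R-1\}^j$, let $\xi(\alpha)=\sum_{i=1}^j\alpha_i\delta_i$. Distinct strings of length $j$ give distinct multiples of $\delta_j$. If $\alpha$ has length $j$ and is a prefix of $\alpha'$, then
\begin{equation}\label{eq:tail}
0\le\xi(\alpha')-\xi(\alpha)\le\frac{R-1}{R^2-1}\,\delta_j<\frac{\delta_j}{R}.
\end{equation}
There are $N$ \emph{strips}, indexed by $\sigma\in\{0,\ldots,N-1\}$. For each \emph{level} $j\in\{0,\ldots,K-1\}$ and each string $\alpha$ of length $j$, strip $\sigma$ contains the \emph{column}
\[
C(\sigma,\alpha)=\left\{\left(2\sigma+\xi(\alpha)-\frac{\delta_j}{R},\ \ m\delta_j\right): m=1,\ldots,\frac{N}{\delta_j}\right\}.
\]
Let $M$ be the union of all columns. The server starts at any point of $M$.

\begin{lemma}\label{lem:geometry}
The set $M$ has the following properties.
\begin{enumerate}
\item[(i)] Points in different strips are at distance at least $1$.
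\item[(ii)] Distinct points of level $j$ are at distance at least $\delta_j$.
\item[(iii)] Every point has a unique level, and a point of level $j$ is at distance at least $\delta_j/(2R)$ from all other points.
\item[(iv)] The size and the aspect ratio of $M$ are at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, the first coordinates in strip $\sigma$ are within $1/R$ of $2\sigma$, which gives (i). The points of level $j$ in one strip lie on a translate of the lattice $\delta_j\mathbb{Z}^2$. Together with (i), this gives (ii).

For (iii), it remains to consider points of levels $j<j'$ in the same strip. Subtract the first coordinate of the former from that of the latter. By~\eqref{eq:tail}, the result is a multiple of $\delta_j$, plus a number in $[0,\delta_j/R]$, plus $(\delta_j-\delta_{j'})/R$. The last two terms add up to a number between $\delta_j/(2R)$ and $2\delta_j/R\le\delta_j/2$. So the distance is at least $\delta_j/(2R)$, which also exceeds $\delta_{j'}/(2R)$.

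There are $N^2R^{3j}$ points of level $j$, so $|M|\le N^2R^{3K}\le k$. All distances between distinct points lie between $R^{-2K}$ and $3N$, which gives (iv).
\end{proof}

\paragraph*{The input}
A \emph{$0$-region} is a single strip. We group the $j$-regions into disjoint sets of $Q$, and call the union of each set a \emph{$(j+1)$-region}. There is one $K$-region, which contains all strips. For a $j$-region $U$ with $j<K$, let $P(U)$ be the set of its points of level $j$. Define
\[
n_j=|P(U)|=N(QR^3)^j,\qquad \lambda_j=\delta_jn_j=N(QR)^j,\qquad \Lambda=N(QR)^K .
\]
Each $n_j$ divides $n_{K-1}$, and $R^3n_{K-1}\le k$. Let $\mu$ be the largest multiple of $n_{K-1}$ with $R^3\mu\le k$. Then $k<2R^3\mu$, and so
\begin{equation}\label{eq:mu}
KR\mu\le k\qquad\text{and}\qquad\beta k\le Q\mu/8 .
\end{equation}
A \emph{piece} on $U$ consists of $\mu/n_j$ items at each point of $P(U)$, in a fixed order. Thus, pieces of all levels have $\mu$ items.

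Blocks are defined recursively. A \emph{$0$-block} on a strip contains no items, and only marks a position in the input. For $0\le j<K$, a \emph{$(j+1)$-block} on a $(j+1)$-region $V$ is generated in two steps:
\begin{enumerate}
\item For each of the $Q$ different $j$-regions $U$ in $V$, in turn:\label{r:first}
\begin{enumerate}
\item Draw $r_U$ uniformly from $\{1,\ldots,R\}$.
\item Repeat $r_U$ times: release a piece on $U$, and then generate a $j$-block on $U$.\label{r:round}
\end{enumerate}
\item For each $j$-region $U$ in $V$, in turn, generate $R-r_U$ further $j$-blocks on $U$.
\end{enumerate}
All draws are independent. The input consists of $T$ consecutive $K$-blocks, for a large integer $T$.

We call one repetition in Step~\ref{r:round} a \emph{round}. The $r_U$ rounds on $U$ form a \emph{run} of level $j$. For a run $e$ of level $j$, we write $\lambda(e)=\lambda_j$.

Whatever the draws, a $(j+1)$-block contains $Q$ runs of level $j$, and exactly $R$ different $j$-blocks on each of its $j$-regions. So the input has $T\Lambda/N$ different $0$-blocks, and $T\Lambda/(R\lambda_j)$ runs of level $j$. Summing over the $K$ levels,
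\begin{equation}\label{eq:total}
\sum_{\text{runs } e}\lambda(e)=\frac{KT\Lambda}{R}=RT\Lambda .
\end{equation}

We first bound the offline cost.

\begin{lemma}\label{lem:opt}
For every outcome of the draws, $\OPT\le8T\Lambda$.
\end{lemma}

\begin{proof}
We describe a route in the plane. Shortcutting it to the points of $M$ only makes it shorter.

The server moves only at $0$-blocks. Number the $0$-blocks on strip $\sigma$ by $t=0,1,2,\ldots$. At the one numbered $t$, let $\tau$ be the string of the $K$ lowest base-$R$ digits of $t$, starting with the least significant. The server goes to the point $(2\sigma+\xi(\tau),0)$ and travels upward for distance $N$. This costs at most $4N$ per $0$-block, and at most $4T\Lambda$ in total.

For each $j<K$, the current $0$-block lies in exactly one $j$-block. If that $j$-block is the one generated in the last round of a run of level $j$, then the server also visits the column $C(\sigma,(\tau_1,\ldots,\tau_j))$, by a horizontal detour to each of its points. By~\eqref{eq:tail}, each detour has length at most $4\delta_j/R$.

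A $j$-block on $U$ contains exactly $R^j$ consecutively numbered $0$-blocks on each strip of $U$. Among them, every string of length $j$ occurs once as $(\tau_1,\ldots,\tau_j)$. So in the last round of a run on $U$, the server makes one detour to each point of $P(U)$, after the last piece has been released. This serves all pieces of the run and costs at most $4\lambda_j/R$. By~\eqref{eq:total}, the detours cost at most $4T\Lambda$ in total.

At any time, at most one run of each level is in progress, and it has released at most $R$ pieces of its level. Hence at most $KR\mu\le k$ items are pending.
\end{proof}

The main step is the corresponding bound on the online cost.

\begin{proposition}\label{prop:online}
Every deterministic algorithm $\ALG$ with a buffer of size $\beta k$ satisfies $\Ex{\cost(\ALG)}\ge RT\Lambda/20$.
\end{proposition}

Before proving the proposition, we derive the theorem from it.

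\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The bounds on $M$ are given by Lemma~\ref{lem:geometry}. The distribution of the input does not depend on the algorithm. So, by conditioning on the algorithm's random bits, Proposition~\ref{prop:online} also holds for randomized algorithms. For each such algorithm, some input therefore has expected cost at least $RT\Lambda/20$, while $\OPT\le8T\Lambda$ by Lemma~\ref{lem:opt}. Since $T$ is arbitrarily large, the ratio is at least $R/160$.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:online}}
We assign each move of $\ALG$ to the most recent arrival, and ignore the moves made after the end of the input is announced. A move is made \emph{during} a segment of the input if it is assigned to an item of that segment. Every move joins two distinct points of $M$.

Consider a run $e$ of level $j$ on a region $U$, with $r$ rounds. It was generated in Step~\ref{r:first} of some $(j+1)$-block, which we call its \emph{parent}. The \emph{waiting period} of $e$ is the rest of that step, that is, the segment formed by the later runs of level $j$ in the parent. We define the following quantities:
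\begin{itemize}
\item $y_\rho$ is the fraction of the points of $P(U)$ at which a move ends during round $\rho$ of $e$.
\item $Y(e)=\frac1R\sum_{\rho=1}^{r}y_\rho$ measures the work done on $P(U)$ during the run.
\item $X(e)=1-y_r$ is the fraction of points missed in the last round.
\item $Z(e)$ is the fraction of the points of $P(U)$ at which a move ends during the waiting period.
\end{itemize}
The next three lemmas show that $X$ or $Y$ is large in expectation, that $Z$ is nearly as large as $X$ on average, and that $\ALG$ pays for both $Y$ and $Z$.

\begin{lemma}\label{lem:guess}
Fix $j$ and $i$, and let $e$ be the $i$-th run of level $j$. Then $\Ex{X(e)+2Y(e)}\ge1/2$.
\end{lemma}

\begin{proof}
Condition on all draws made before $e$. We may generate $e$ by first drawing $R$ independent $j$-blocks on $U$, then drawing $r$, and using the first $r$ of these blocks. For every $\rho\le R$, let $y_\rho$ denote the value that results if the run has at least $\rho$ rounds. The moves during round $\rho$ are made before $\ALG$ sees what follows that round. Hence $y_1,\ldots,y_R$ are well defined and independent of $r$. Since $\Pr[r=\rho]=1/R$, and $\Pr[r\ge\rho]\ge1/2$ for $\rho\le R/2$, we get
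\[
\Ex{X(e)}\ge\frac1R\sum_{\rho=1}^{R/2}\big(1-\Ex{y_\rho}\big)
\qquad\text{and}\qquad
\Ex{2Y(e)}\ge\frac1R\sum_{\rho=1}^{R/2}\Ex{y_\rho}.
\]
The two right-hand sides add up to $1/2$.
\end{proof}

\begin{lemma}\label{lem:buffer}
For every outcome of the draws,
\[
\sum_e\lambda(e)Z(e)\ge\sum_e\lambda(e)\left(X(e)-\frac18-\frac1N\right).
\]
\end{lemma}

\begin{proof}
Fix a $(j+1)$-block, and consider the time when $\ALG$ asks for the first item after its Step~\ref{r:first}. Let $e$ be one of its $Q$ runs of level $j$, on a region $U$. An item of the last piece of $e$ can have been served only in two ways. Either the server was at its point when the last round began, or a move ended there during the last round or the waiting period. This excludes at least $(X(e)-Z(e))n_j-1$ points of $P(U)$. Since $n_j\ge N$, at least $\mu(X(e)-Z(e)-1/N)$ items of the piece are still pending.

By~\eqref{eq:mu}, at most $Q\mu/8$ items are pending in total. Thus, the sum of $X(e)-Z(e)-1/N-1/8$ over these $Q$ runs is at most zero. We multiply by $\lambda_j$ and sum over all blocks of all positive levels.
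\end{proof}

\begin{lemma}\label{lem:pay}
For every outcome of the draws,
\[
\cost(\ALG)\ge\frac12\sum_e\lambda(e)Y(e)
\qquad\text{and}\qquad
\cost(\ALG)\ge\sum_e\lambda(e)\left(Z(e)-\frac1N\right).
\]
\end{lemma}

\begin{proof}
During a run $e$ of level $j$, at least $RY(e)n_j$ moves end at points of level $j$. By Lemma~\ref{lem:geometry}(iii), their total length is at least $\lambda_jY(e)/2$. Runs of the same level are disjoint segments of the input, and the endpoint of a move has only one level. So no move is counted twice, which proves the first inequality.

For the second inequality, we claim that two distinct runs whose regions share a strip have disjoint waiting periods. If they have the same level, then they are on the same region. Their parents are then different blocks of the same level, which are disjoint. Otherwise, let the run of higher level $j$ be on the region $U$. The parent of the other run, and hence its waiting period, is contained in a $j$-block on $U$. All items of that block lie in $U$, while the waiting period of the run on $U$ has no items in $U$. This proves the claim.

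For each run $e$ on a region $U$ and each point of $P(U)$, mark the first move, if any, that ends at this point during the waiting period of $e$. By the claim, no move is marked for two runs. A run $e$ of level $j$ has $Z(e)n_j$ marked moves. Call one of them \emph{leading} if it is the first marked move of $e$ to end in its strip. There are at most $Q^j\le n_j/N$ leading moves of $e$.

Take a marked move of $e$ that is not leading, and let $p$ be its endpoint. Let $p'$ be the endpoint of the preceding marked move, among those of all runs. That move is no earlier than the leading move of $e$ in the strip of $p$, so it is made during the waiting period of $e$. If $p'$ and $p$ lie in different strips, they are at distance at least $1\ge\delta_j$. If they lie in the same strip, then the claim shows that both moves are marked for $e$. In this case $p'$ and $p$ are distinct points of level $j$, and are again at distance at least $\delta_j$.

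The parts of the route between consecutive marked endpoints do not overlap. So each run $e$ of level $j$ accounts for a length of at least $\delta_j(Z(e)n_j-n_j/N)=\lambda(e)(Z(e)-1/N)$.
\end{proof}

To finish, we add four times the first inequality of Lemma~\ref{lem:pay} to the second, and then apply Lemma~\ref{lem:buffer}. Since $N\ge16$, this yields
\[
5\cdot\cost(\ALG)\ge\sum_e\lambda(e)\left(2Y(e)+Z(e)-\frac1N\right)\ge\sum_e\lambda(e)\left(X(e)+2Y(e)-\frac14\right).
\]
The number of runs of each level does not depend on the draws. So by Lemma~\ref{lem:guess} and~\eqref{eq:total}, the expectation of the right-hand side is at least $RT\Lambda/4$. This proves Proposition~\ref{prop:online}.\qed

\section{Conclusion}

We used blocks with geometrically growing costs to prove two lower bounds for reordering buffer management. The first shows that the deterministic competitive ratio with non-uniform costs is $\Theta(\log k/\log\log k)$. The second shows that the doubly logarithmic ratio of randomized algorithms on the uniform metric cannot be achieved in the plane, even with a larger buffer.

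Two questions remain. On metrics of polynomial aspect ratio, the randomized ratio now lies between $\Omega(\sqrt{\log k/\log\log k})$ and $O(\log k)$, and we do not know which bound is closer to the truth. Also, our deterministic construction uses a very large range of weights. It would be interesting to determine how the ratio grows from about $\sqrt{\log k}$ to $\log k/\log\log k$ as this range increases.

\end{document}
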